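\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ch}{\mathsf C}
\newcommand{\Al}{\mathsf A}
\newcommand{\Ne}{\mathsf N}
\newcommand{\Pc}{\mathsf P}
\newcommand{\Sch}{\mathcal S}
\newcommand{\defeq}{\mathrel{:=}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diam}{diam}
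\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Slow weights and homological dimension]{Slowly growing weights, hyperbolic groups and homological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(G\) be a non-elementary hyperbolic group and let \(\omega\) be a
doubling weight. We compute the homological dimension of the Fr\'echet
algebra of functions on \(G\) that are summable against all powers of
\(\omega\). It is the maximum of two numbers. One depends only on \(G\),
and the other is the position of \(\omega\) in the scale of iterated
logarithms. We also find the exact range of degrees in which the
cohomology of this algebra is ordinary group cohomology. The main tool is
a straightening of chains along the geodesics of a random metric on \(G\).
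\end{abstract}

\maketitle

\section{Introduction}

Completing a group ring may change its homological algebra drastically. For
the Banach algebra \(\ell^1(G)\), the study of this effect began with
Johnson's memoir~\cite{Johnson}. The cohomology of \(\ell^1(G)\) is the
bounded cohomology of~\(G\). A non-abelian free group has cohomological
dimension~\(1\), and yet its bounded cohomology is non-zero in all degrees
\(\ge2\); this was shown recently in~\cite{JDP}, which answers Johnson's
question on the dimension of convolution algebras. For a non-elementary
hyperbolic group, the map from bounded to ordinary cohomology is onto in
degrees \(\ge2\) by a theorem of Mineyev~\cite{Mineyev}, but it has a large
kernel already in degree~\(2\), see~\cite{EF}. The algebra of functions of
rapid decay behaves quite differently. Its cohomology is the cohomology of
polynomial growth, which appears in the work of Connes and Moscovici on the
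Novikov conjecture~\cite{CM}. Meyer~\cite{Meyer} and Ogle~\cite{Ogle} proved
that this is ordinary cohomology for hyperbolic and, more generally, for
combable groups.

Ji, Ogle and Ramsey~\cite{JOR} attach a completion and a cohomology theory
to any class of growth functions, and they ask when the comparison map to
ordinary cohomology is injective or surjective. Their criteria for
bijectivity require the class to bound the Dehn functions of the group or
the length of a combing. They say nothing about sublinear classes, that is,
about the completions that lie between the two above.

Our first goal is to settle the comparison problem in this range for
hyperbolic groups. Our second goal is to compute the homological dimension
of the completions. Let \(\omega\colon[0,\infty)\to[1,\infty)\) be a
\emph{weight}, by which we mean a non-decreasing function with
\(\omega(2r)\le C\omega(r)\). Then
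\[
  \Sch_\omega(G)\defeq\Bigl\{a\colon G\to\C \Bigm|
  \sum_{g\in G}\abs{a(g)}\,\omega(\abs g)^m<\infty
  \text{ for all }m\in\N\Bigr\}
\]
is a Fr\'echet algebra under convolution. We put
\(\lambda_1(r)\defeq\max\{1,r\}\), \(\lambda_{n+1}\defeq1+\log\lambda_n\), and
\[
  n(\omega)\defeq\inf\{n\ge1\mid \lambda_n\le C\omega^m
  \text{ for some }C,m\}\in\{1,2,\dotsc,\infty\}.
\]
Thus \(n(\omega)\) is \(1\), \(2\) and \(3\) for weights that grow like
\(r^\varepsilon\), \(\log r\) and \(\log\log r\). For a non-elementary
hyperbolic group and \(k\ge2\), we show that the comparison map in
degree~\(k\) is always surjective, and that it is injective for all
coefficient modules if and only if \(k>n(\omega)\)
(Theorem~\ref{the:comparison}). We deduce that the global dimension and the
bidimension are
\[
  \dg\Sch_\omega(G)=\db\Sch_\omega(G)=\max\{d(G),n(\omega)\}
\]
(Theorem~\ref{the:dimension}). Here \(d(G)\) is the top degree in which \(G\)
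has ordinary cohomology with isometric Banach coefficients. So the dimension
passes from its finite value for rapid decay to the value~\(\infty\) for
\(\ell^1(G)\) in steps of one, and each step costs one more logarithm. The
papers quoted above deal with the two ends of this scale. We should add that
the modules which witness the failure of injectivity are
infinite-dimensional; we do not decide whether the same threshold is sharp
for trivial coefficients.

Section~\ref{sec:fillings} treats a model problem on the integers. We want to
fill cycles linearly and without leaving their convex hull. In degree~\(n\)
this can be done with norm \(O(\lambda_n)\), and the norm is at least a power
of~\(\lambda_n\). The lower bound lowers the degree by passing to the link of
a remote vertex. This imitates, in a finite setting, Mitchell's computation
of the cohomological dimension of the ordinals \(\aleph_n\)
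in~\cite{Mitchell}.

Section~\ref{sec:random} carries the upper bound over to hyperbolic groups.
On a tree, Bucher and Monod~\cite{BM} replace arbitrary chains by
\emph{aligned} ones, whose simplices lie on geodesics. This has no direct
analogue for a word metric, because geodesics may run side by side without
meeting. We therefore give the edges of the Cayley graph random lengths.
Basu and Mj~\cite{BasuMj} showed that geodesic rays of such a metric with
the same endpoint coalesce, and we prove the finite form of this that we
need. It lets us deform any simplex into an aligned chain plus a few small
simplices. Section~\ref{sec:cohomology} derives the two main theorems from
this decomposition. Finally, Section~\ref{sec:series} applies the model
problem to the corresponding completions of the polynomial ring \(\C[z]\).
Their bidimension is exactly \(n(\omega)\), so that every positive integer
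occurs.

\subsection{Notation}

All vector spaces are complex. For a set~\(X\), let \(\Ch_k(X)\) be the space
of alternating \(k\)-chains. It is spanned by the simplices
\([x_0,\dotsc,x_k]\), which change sign under transpositions, and it carries
the \(\ell^1\)-norm. A \(0\)-chain counts as a cycle if its coefficients add
up to~\(0\). We write \(x*[x_0,\dotsc,x_k]\defeq[x,x_0,\dotsc,x_k]\), and
\(\cone_\sigma(z)\) for the average of \(x*z\) over the vertices~\(x\) of a
simplex~\(\sigma\). If \(z\) is a cycle, then \(\partial\cone_\sigma(z)=z\).

The letter \(C\) stands for constants that may change from line to line. They
may depend on the degree, the group and the weight, but never on a simplex or
on a random choice. The functions \(\lambda_n\) are concave on
\([1,\infty)\), and for \(r,r'\ge1\) they satisfy
\begin{equation}
  \label{eq:lambda}
  \lambda_{n+1}(r)=\lambda_n(1+\log r)\le\lambda_n(r)\le r,\qquad
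  \lambda_n(rr')\le\lambda_n(r)\lambda_n(r').
\end{equation}
We refer to~\cite{BH} for hyperbolic groups and to~\cite{Helemskii} for
homological algebra over Fr\'echet algebras. Modules are unital Fr\'echet
modules, and resolutions are required to have a continuous linear
contraction. The \emph{global dimension} \(\dg A\) is the supremum of the
projective dimensions of left \(A\)-modules. The \emph{bidimension} \(\db A\)
is the projective dimension of the bimodule~\(A\). Equivalently, it is the
least \(n\) for which the continuous Hochschild cohomology \(H^{n+1}(A,X)\)
vanishes for all bimodules~\(X\). One always has \(\dg A\le\db A\).

\section{Local fillings on the integers}
\label{sec:fillings}

In this section, intervals are non-empty finite intervals in~\(\Z\). The
\emph{hull} of a simplex in \(\Ch(\Z)\) is the smallest interval that
contains its vertices.

\subsection{Fillings and homotopies}

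\begin{definition}
A \emph{controlled complex} is a chain complex \(\Pc\) in degrees \(\ge0\)
with a basis of \emph{cells}, each of which has an interval assigned to it as
its hull. We require that \(\partial\) is bounded in each degree for the
\(\ell^1\)-norm, that the sum of coefficients on \(\Pc_0\) is an
augmentation, and that the cells with hull in an interval~\(I\) span a
subcomplex \(\Pc(I)\). We call \(\Pc\) \emph{uniformly acyclic} if the
augmented complexes \(\Pc(I)\) have contracting homotopies whose norm in each
degree is bounded independently of~\(I\). A linear map \(\Pc\to\Pc'\) is
\emph{local} if it maps \(\Pc(I)\) to \(\Pc'(I)\) for all~\(I\). For
\(n\ge1\), an \emph{\(n\)-filling} of~\(\Pc\) is a linear map
\(s\colon\Pc_n\to\Pc_n\) with
\[
  \partial s=\partial,\qquad s\partial=0.
\]
\end{definition}

For instance, \(\Ch(\Z)\) is uniformly acyclic. Its only local \(1\)-filling
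is given by \(s_1[a,b]=\sum_{a\le i<b}[i,i+1]\) for \(a<b\).

\begin{lemma}
\label{lem:homotopy}
Let \(s\) be a local \(n\)-filling of \(\Ch(\Z)\) that commutes with the
isometries of~\(\Z\) and satisfies
\(\norm{s\sigma}\le C\lambda_n(\diam\sigma)\). There are local maps
\(h_k\colon\Ch_k(\Z)\to\Ch_{k+1}(\Z)\) that commute with isometries, satisfy
the same kind of estimate, vanish for \(k<n\), and have
\[
  \partial h_n=1-s,\qquad
  \partial h_k+h_{k-1}\partial=1\quad\text{for }k>n.
\]
\end{lemma}

\begin{proof}
Put \(h_n\sigma\defeq\cone_\sigma(\sigma-s\sigma)\) and
\(h_k\sigma\defeq\cone_\sigma(\sigma-h_{k-1}\partial\sigma)\) for \(k>n\). The
chains in brackets are cycles by induction.
\end{proof}

We write \(u_k\) for the maps that this lemma attaches to~\(s_1\). Thus
\begin{equation}
  \label{eq:u}
  \norm{u_k\sigma}\le C\diam\sigma,\qquad
  \partial u_k+u_{k-1}\partial=1\quad\text{for }k\ge2.
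\end{equation}

\begin{lemma}
\label{lem:transfer}
Let \(T\) be a local \(n\)-filling of a uniformly acyclic controlled
complex~\(\Pc\). Then \(\Ch(\Z)\) has a local \(n\)-filling~\(s\) with
\(\norm{s\sigma}\le C+C\norm{T|_{\Pc(\hull\sigma)}}\). The constant depends
only on \(n\) and on the bounds for the boundary map and the contractions.
\end{lemma}

\begin{proof}
We construct local chain maps \(f\colon\Ch(\Z)\to\Pc\) and
\(g\colon\Pc\to\Ch(\Z)\) of the augmented complexes by induction on the
degree. Let \(f\sigma\) be the image of \(f\partial\sigma\) under the
contraction of \(\Pc(\hull\sigma)\). Define \(g\) likewise, contracting
\(\Ch(I)\) by the cone on \(\min I\). Then
\(\kappa\sigma\defeq\cone_\sigma(\sigma-gf\sigma-\kappa\partial\sigma)\)
defines a local map with \(1-gf=\partial\kappa+\kappa\partial\). All three
maps are bounded in each degree. Let \(s\defeq gTf+\kappa\partial\). We get
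\(\partial s=gf\partial+(1-gf)\partial=\partial\) and
\(s\partial=gT\partial f=0\).
\end{proof}

\subsection{Fillings of iterated logarithmic norm}

We shall use a random dyadic grid. The \emph{blocks} of level~\(0\) are the
singletons in~\(\Z\). Those of level \(k+1\) arise by joining the blocks of
level~\(k\) in adjacent pairs, in one of the two possible ways, chosen by a
fair coin. The law of the grid is invariant under translations. For
\(I=[a,b]\), let \(B(I)\) be the smallest block that contains
\([a-1,b+1]\), and let \(\nu(I)\) be its level. Two given neighbours lie in
different blocks of level~\(k\) with probability \(2^{-k}\). Hence
\(\Prob(\nu(I)>k)\le(b-a+2)2^{-k}\). So \(B(I)\) exists almost surely, and
\begin{equation}
  \label{eq:level}
  \Ex\,\nu(I)\le C(1+\log(b-a))\qquad\text{if }a<b.
\end{equation}

Let \(\Ne\) be the simplicial chain complex of the partially ordered set of
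blocks. Its simplices are \(x=[D_0,\dotsc,D_k]\) with
\(D_0\subsetneq\dotsb\subsetneq D_k\). Let \(\Pc^0\) be the cylinder
over~\(\Ne\). For each such~\(x\) it has two cells \(xl\), \(xr\) of
degree~\(k\) and one cell \(xe\) of degree \(k+1\), and
\[
  \partial(xl)=(\partial x)l,\quad\partial(xr)=(\partial x)r,\quad
  \partial(xe)=(\partial x)e+(-1)^k(xr-xl).
\]
We give \(xl\), \(xr\) and \(xe\) the hulls \([\min D_k,\min D_0]\),
\([\max D_0,\max D_k]\) and \(D_k\), respectively. Next we attach four cells
for each block~\(D\) of positive level. If \(D'\) and \(D''\) are its left and
right halves, these are as follows:
\[
\begin{array}{c|c|l|l}
  \text{cell}&\text{degree}&\text{boundary}&\text{hull}\\\hline
  \varepsilon_D&1&D''l-D'r&[\max D',\min D'']\\
  \alpha_D&2&\varepsilon_D+D'e+[D'',D]l-[D',D]l&[\min D,\min D'']\\
  \beta_D&2&\varepsilon_D+D''e+[D'',D]r-[D',D]r&[\max D',\max D]\\
  \zeta_D&3&\alpha_D-\beta_D-[D'',D]e+[D',D]e&D
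\end{array}
\]
Expanding the boundaries shows that \(\partial^2=0\). We obtain a controlled
complex \(\Pc\supseteq\Pc^0\).

\begin{lemma}
\label{lem:acyclic}
The complex \(\Pc\) is uniformly acyclic, with bounds that do not depend on
the grid. The cells of \(\Pc(I)\) only involve blocks contained in \(B(I)\).
\end{lemma}

\begin{proof}
Let \(I=[a,b]\) and \(B=B(I)\). By minimality, \(a-1\in B'\) and
\(b+1\in B''\). The cell \(xl\) lies in \(\Pc(I)\) if and only if all blocks
of~\(x\) have their minimum in~\(I\). For \(xr\) the condition concerns the
maxima, and for \(xe\) both. A block with an endpoint in~\(I\) meets~\(B\) and
does not contain it. So it lies in \(B'\) or~\(B''\), and \(\Pc^0(I)\) is the
direct sum of a part over~\(B'\) and a part over~\(B''\).

The part over \(B'\) is zero unless \(B'\) meets~\(I\), and then
\(\max B'\in I\). A block in \(B'\) whose minimum is in~\(I\) also has its
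maximum in~\(I\). Hence this part is the mapping cylinder of the inclusion of
the nerve of \(\{D\subseteq B'\mid D\subseteq I\}\) into the nerve of
\(\{D\subseteq B'\mid\max D\in I\}\). The second nerve is a cone with
apex~\(B'\). So the part over \(B'\) contracts to a vertex, with absolute
bounds. The part over \(B''\) is treated symmetrically. The cell
\(\varepsilon_B\) belongs to \(\Pc(I)\) exactly if both parts are non-zero,
and then it joins them. Thus \(\Pc^0(I)\), together with \(\varepsilon_B\) if
present, is a subcomplex~\(\mathsf Q\) whose augmentation has a contraction
with absolute bounds.

The cells \(\alpha_B,\beta_B,\zeta_B\) are not in \(\Pc(I)\). Let \(D\ne B\)
and \(\varepsilon_D\in\Pc(I)\). Both halves of~\(D\) meet~\(I\), so
\(D\subsetneq B\). By minimality of~\(B\), the block~\(D\) has an endpoint
in~\(I\). If it has only one, then \(\Pc(I)\) contains exactly one of
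\(\alpha_D,\beta_D\), and it does not contain~\(\zeta_D\). If it has two, then
\(\Pc(I)\) contains all three. Therefore \(\Pc(I)/\mathsf Q\) is a direct sum
of acyclic complexes with two or four cells, and it has a contraction of
norm at most~\(1\). The extension
\(\mathsf Q\to\Pc(I)\to\Pc(I)/\mathsf Q\) splits isometrically in each degree.
So the two contractions combine to one of the required kind.
\end{proof}

\begin{theorem}
\label{the:upper}
For each \(n\ge1\) there is a local \(n\)-filling \(s_n\) of \(\Ch(\Z)\) that
commutes with the isometries of~\(\Z\) and satisfies
\(\norm{s_n\sigma}\le C\lambda_n(\diam\sigma)\).
\end{theorem}

\begin{proof}
We already have \(s_1\). For \(n\ge2\) it is enough to find a local
\(n\)-filling~\(s\) that depends measurably on the grid, is compatible with
simultaneous translations of grid and simplex, and has
\(\Ex\norm{s\sigma}\le C\lambda_n(\diam\sigma)\). For then \(\Ex s\) commutes
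with translations, and we may average it with its mirror image.

Let \(n=2\). The \emph{height} of \(y\in\Z\) is the largest~\(k\) for which
\(y\) is the minimum of a block of level~\(k\). The nearest points of greater
height are \(y^\pm\defeq y\pm2^k\). For \(a<b\) put
\[
  \Delta[a,b]\defeq\sum_{a<y<b}\bigl[\max\{a,y^-\},\,y,\,\min\{b,y^+\}\bigr].
\]
If \(y\) is the highest point strictly between \(a\) and~\(b\), then
\(\Delta[a,b]=\Delta[a,y]+[a,y,b]+\Delta[y,b]\). Induction on \(b-a\) gives
\(\partial\Delta=s_1-1\). Hence \(s\defeq-\Delta\partial\) is a local
\(2\)-filling. Let \(a<b<c\). In
\(s[a,b,c]=\Delta[a,c]-\Delta[a,b]-\Delta[b,c]\), the terms indexed by~\(y\)
cancel unless \(y^-<b<y^+\). There is at most one such~\(y\) of each height,
and at most one \(y\) with \(a<y<c\) has height at least \(\log_2(c-a)\). So
\(\norm{s[a,b,c]}\le C\lambda_2(c-a)\).

Now assume the theorem for some \(n\ge2\), and let \(h\) be attached to
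\(s_n\) by Lemma~\ref{lem:homotopy}. For a simplex \(x=[D_0,\dotsc,D_k]\)
of~\(\Ne\), the level function identifies the set of blocks between \(D_0\)
and~\(D_k\) with an interval. We use this to define \(hx\in\Ne_{k+1}\). Since
\(h\) is local, the identity \(\partial h+h\partial=1\) still holds on
\(\Ne_k\) for \(k>n\). Define \(H\) on~\(\Pc\) by
\[
  H(xl)\defeq(hx)l,\qquad H(xr)\defeq(hx)r,\qquad H(xe)\defeq(hx)e,
\]
and by zero on the attached cells. This map is local because \(hx\) only
involves blocks between \(D_0\) and~\(D_k\). No cell of degree \(n+2\ge4\) has
been attached. So \(\partial H+H\partial=1\) on \(\Pc_{n+2}\), and
\(T\defeq1-\partial H\) is a local \((n+1)\)-filling of~\(\Pc\). By
Lemma~\ref{lem:acyclic}, its norm on \(\Pc(I)\) is at most
\(C\lambda_n(\nu(I))\).

Lemma~\ref{lem:transfer} gives a local \((n+1)\)-filling~\(s\) of \(\Ch(\Z)\)
with \(\norm{s\sigma}\le C\lambda_n(\nu(\hull\sigma))\). We choose the
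contraction of \(\Pc(I)\) so that it depends only on the pair \((I,B(I))\) up
to translation. Then \(s\sigma\) depends only on \(\sigma\) and
\(B(\hull\sigma)\), compatibly with translations. Jensen's inequality,
\eqref{eq:level} and~\eqref{eq:lambda} yield
\(\Ex\norm{s\sigma}\le C\lambda_{n+1}(\diam\sigma)\).
\end{proof}

\subsection{Lower bounds}

For \(L\ge n\), let \(\Lambda_n(L)\) be the least operator norm of a local
\(n\)-filling of \(\Ch([0,L])\). This is non-decreasing in~\(L\) and at
least~\(1\), and \(\Lambda_1(L)=L\). Let \(r_\sigma\) be the chain map induced
by the nearest point retraction onto \(\hull\sigma\). The \emph{defect} of a
filling~\(s\) is \(\max_\sigma\norm{(1-r_\sigma)s\sigma}\).

\begin{lemma}
\label{lem:defect}
There is a constant \(C_n\ge1\) such that
\(\Lambda_n(M)\le\norm s+C_nM\eta\) for every \(n\)-filling~\(s\) of
\(\Ch([0,M])\) with defect~\(\eta\).
\end{lemma}

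\begin{proof}
Let \(p\defeq s_1\) if \(n=1\), and \(p\defeq u_{n-1}\partial\) otherwise.
By~\eqref{eq:u}, this is a local \(n\)-filling of norm at most \(C_nM\). The
values of \(1-p\) are cycles and hence boundaries. So \(sp=s\). Put
\(\tilde s\sigma\defeq r_\sigma s\sigma\). Then \(\tilde s\) is local and
\(\partial\tilde s=\partial\). Thus \(\tilde sp\) is a local \(n\)-filling, and
\(\norm{\tilde sp-s}=\norm{(\tilde s-s)p}\le C_nM\eta\).
\end{proof}

\begin{theorem}
\label{the:lower}
For each \(n\ge1\) there is \(c>0\) with
\(\Lambda_n(L)\ge c\,\lambda_n(L)^c\) for all \(L\ge n\).
\end{theorem}

\begin{proof}
Let \(M\ge n\), \(Q\defeq\lceil4(n+2)C_nM\rceil\) and \(L\defeq2Q^{M+1}\). We
are going to show that
\begin{equation}
  \label{eq:step}
  \Lambda_n(M)\le2\Lambda_{n+1}(L).
\end{equation}
This gives \(2\Lambda_{n+1}(L')\ge\Lambda_n(\lfloor\sqrt{\log L'}\rfloor)\)
for all large~\(L'\). The theorem then follows by induction
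from~\eqref{eq:lambda} and \(\Lambda_1(L)=L\).

Let \(s\) be a local \((n+1)\)-filling of \(\Ch([0,L])\). Choose independent
random integers \(U_0,\dotsc,U_M\), with \(U_j\) uniform in
\([1,Q^{M-j+1}]\). Put \(x_0\defeq0\) and \(x_{j+1}\defeq x_j+U_j\). Then
\(x_{M+1}<L\). Define \(\iota\colon[0,M]\to[0,L]\) and
\(q\colon[0,L]\to[0,M+1]\) by \(\iota(j)\defeq x_j\) and
\(q(y)\defeq\max\{j\mid x_j\le y\}\); we use the same letters for the induced
chain maps. A chain~\(z\) of positive degree on \([0,M+1]\) is uniquely of the
form \((M+1)*z'+z''\) with chains \(z',z''\) on \([0,M]\). Let
\(\ell z\defeq z'\). Then \(\partial\ell=-\ell\partial\) in degrees \(\ge2\).
For an \(n\)-simplex~\(\sigma\) in \([0,M]\), put
\[
  s'\sigma\defeq\ell q\,s(L*\iota\sigma).
\]
We have \(\norm{s'}\le\norm s\) and
\(\partial s'\sigma=-\ell(\sigma-(M+1)*\partial\sigma)=\partial\sigma\). If
\(\tau\) is an \((n+1)\)-simplex, then \(L*\iota\partial\tau\) and
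\(\iota\tau\) differ by a boundary. So \(s'\partial\tau=\ell qs\iota\tau\),
and this vanishes because \(s\) is local. Thus \(s'\) is an \(n\)-filling.

Let \(\sigma\) have hull \([i,j]\). The chain \(z\defeq s(L*\iota\sigma)\) has
no vertex to the left of~\(x_i\), and it depends only on
\(U_0,\dotsc,U_{j-1}\). A simplex of~\(z\) can contribute to
\((1-r_\sigma)s'\sigma\) only if it has a vertex~\(y\) with
\(x_{j+1}\le y<x_{M+1}\). Fix \(y\) and all variables other than~\(U_j\). Then
this happens with probability at most
\((U_{j+1}+\dotsb+U_M)/Q^{M-j+1}\le2/Q\). Each simplex of \(z\) has \(n+2\)
vertices. So the \(n\)-filling \(\Ex s'\) has defect at most
\(4(n+2)\norm s/Q\). Lemma~\ref{lem:defect} now gives~\eqref{eq:step}.
\end{proof}

\section{Straightening along random geodesics}
\label{sec:random}

Let \(G\) be a hyperbolic group with a fixed finite generating set. Distances,
balls and diameters refer to the left invariant word metric~\(d\). The purpose
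of this section is the following decomposition of the identity map. We write
\(z(\tau)\) for the coefficient of a simplex~\(\tau\) in a chain~\(z\). A linear
map on chains is called \emph{confined} if the vertices in the image of each
simplex~\(\sigma\) lie within distance \(C(1+\diam\sigma)\) of~\(\sigma\).

\begin{theorem}
\label{the:decomposition}
Let \(n\ge2\). There are confined, \(G\)-equivariant linear maps
\(K\colon\Ch_n(G)\to\Ch_{n+1}(G)\), \(K'\colon\Ch_{n-1}(G)\to\Ch_n(G)\) and
\(\Phi\colon\Ch_n(G)\to\Ch_n(G)\) with \(1=\partial K+K'\partial+\Phi\), such
that
\[
  \norm{K\sigma}\le C\lambda_n(\diam\sigma),\qquad
  \sup_\sigma\sum_\tau\abs{(\Phi\sigma)(\tau)}\,(1+\diam\tau)^j<\infty
  \quad\text{for all }j\in\N.
\]
\end{theorem}

\subsection{Coalescence}

Give the edges of the Cayley graph independent random lengths, uniform in
\([1,2]\). Almost surely, different finite sets of edges have different total
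lengths, and we assume this from now on. Then any two vertices \(x,y\) are
joined by a unique shortest path \(\gamma(x,y)\), and its subpaths are again of
this form. The path \(\gamma(x,y)\) has at most \(2d(x,y)\) edges. So these
paths are uniform quasi-geodesics. By the Morse Lemma
\cite[III.H.1.7]{BH}, there is \(D\) such that \(\gamma(x,y)\) is within
Hausdorff distance~\(D\) of every word geodesic from \(x\) to~\(y\).

For three vertices \(x,y,z\), the intersection
\(\gamma(x,y)\cap\gamma(x,z)\) is a path \(\gamma(x,x')\). Define \(y'\)
and~\(z'\) in the same way. We call \(x',y',z'\) the \emph{branch vertices} of
the triple. In a tree they would coincide.

\begin{proposition}[compare \cite{BasuMj}]
\label{pro:coalescence}
For all \(x,y,z\in G\) and \(t\ge0\), we have
\(\Prob(\diam\{x',y',z'\}>t)\le Ce^{-t/C}\).
\end{proposition}

\begin{proof}
Choose a vertex~\(o\) at uniformly bounded distance from the three sides of a
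word geodesic triangle on \(x,y,z\), and a word geodesic~\(\alpha\) from~\(o\)
to~\(x\). Since triangles are thin, we may enlarge \(D\) to an integer such
that the Gromov product \((y\cdot z)_o\) is at most~\(D\), and such that each
vertex of~\(\alpha\) is within distance~\(D\) of both \(\gamma(x,y)\) and
\(\gamma(x,z)\), for all edge lengths.

Let \(T\defeq100D\). Let \(\beta\) be a segment of~\(\alpha\) with \(T\) edges
and endpoints \(p,q\). Call \(\beta\) \emph{good} if its edges have length at
most \(5/4\), while all other edges in the ball of radius \(2T\) around~\(p\)
have length at least \(7/4\). This has probability at least some
\(\theta>0\) that depends only on the Cayley graph.

Let \(\beta\) be good, and let \(\gamma\) be \(\gamma(x,y)\) or
\(\gamma(x,z)\). Choose \(p_1,q_1\in\gamma\) within distance~\(D\) of \(p\)
and~\(q\). The subpath \(\gamma(p_1,q_1)\) has length at most \(5T/4+4D\), as we
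see by passing through~\(\beta\). In particular, it stays in the ball of radius
\(2T\) around~\(p\). It has at least \(T-2D\) edges. If \(j\) of them belong
to~\(\beta\), then
\[
  \tfrac54T+4D\ge\tfrac74(T-2D)-\tfrac34j,
\]
so that \(j\ge2T/3-10D>T/2\). Hence \(\gamma(x,y)\) and \(\gamma(x,z)\) share
an edge of~\(\beta\).

The segments that start at the distances \(0,5T,10T,\dotsc\) from~\(o\) are
good independently of each other. So with probability at least
\(1-(1-\theta)^k\), the two paths have a common vertex~\(w\) with
\(d(o,w)\le5Tk\); if \(d(o,x)\le5Tk\), we simply take \(w=x\). The vertex~\(x'\)
lies on \(\gamma(w,y)\) and on \(\gamma(w,z)\). Therefore
\(d(w,x')+d(x',y)\le d(w,y)+2D\), and likewise for~\(z\). Adding these
inequalities gives
\[
  d(w,x')\le(y\cdot z)_w+2D\le d(o,w)+3D.
\]
Thus \(d(o,x')\) has a uniform exponential tail. So do \(d(o,y')\) and
\(d(o,z')\).
\end{proof}

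The branch vertices of a simplex~\(\sigma\) are those of all triples of its
vertices. Let \(R(\sigma)\) be \(1\) plus the maximum of
\(\diam\{x',y',z'\}\) over these triples, with \(R(\sigma)=1\) in degrees \(0\)
and~\(1\). This number does not increase when we pass to a face. We have
\(R(\sigma)\le C(1+\diam\sigma)\), and Proposition~\ref{pro:coalescence} gives
\begin{equation}
  \label{eq:moments}
  \sup_\sigma\Ex\,R(\sigma)^j<\infty\qquad\text{for all }j\in\N,
\end{equation}
where \(\sigma\) runs through the simplices of any fixed degree.

\subsection{Aligned chains}

Following~\cite{BM}, we call a simplex \emph{aligned} if its vertices lie on
one of the paths \(\gamma(x,y)\). Such simplices span a random subcomplex
\(\Al\subseteq\Ch(G)\). An aligned simplex~\(\tau\) lies on a unique smallest
such path, which has at most \(2\diam\tau\) edges. Counting edges identifies
this path with an interval in~\(\Z\), uniquely up to isometry. Hence any local
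map on \(\Ch(\Z)\) that commutes with isometries also acts on~\(\Al\). This
applies to the maps~\(u_k\), to~\(s_n\), and to the map \(h_n\) that
Lemma~\ref{lem:homotopy} attaches to~\(s_n\). Their identities and norm
estimates remain valid, since they can be checked on one path at a time. For
an arbitrary simplex~\(\sigma\), let
\[
  \Al(\sigma)\defeq\sum_{x,y\in\sigma}\Ch(\gamma(x,y))\subseteq\Al.
\]
All the maps just mentioned preserve \(\Al(\sigma)\).

\begin{lemma}
\label{lem:union}
Let \(Y_1,\dotsc,Y_N\) be finite subsets of a set and
\(\mathsf Y\defeq\sum_i\Ch(Y_i)\). Any boundary \(z\in\mathsf Y_k\) is
\(\partial w\) for some \(w\in\mathsf Y_{k+1}\) with \(\norm w\le C\norm z\),
where \(C\) depends only on \(N\) and~\(k\).
\end{lemma}

\begin{proof}
Call two vertices equivalent if they lie in the same sets~\(Y_i\). Let \(\pi\)
map each vertex to a chosen representative of its class. The prism homotopy
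between \(\pi\) and the identity, formed with some ordering of the vertices,
preserves each \(\Ch(Y_i)\) and has norm at most \(k+1\). So it suffices to
fill \(\pi z\). This is a boundary in \(\pi\mathsf Y\subseteq\mathsf Y\), which
is the chain complex of a simplicial complex with at most \(2^N\) vertices.
There are only finitely many such complexes up to isomorphism.
\end{proof}

A random map is called equivariant if it is compatible with the simultaneous
action of~\(G\) on simplices and on edge lengths. A chain is
\emph{\(\sigma\)-small} if each of its simplices lies in a ball of radius
\(CR(\sigma)\) around a branch vertex of~\(\sigma\).

\begin{proposition}
\label{pro:straighten}
There are measurable, equivariant random linear maps
\(f^{\mathrm a},f^{\mathrm s}\colon\Ch_k(G)\to\Ch_k(G)\) for \(k\ge0\) whose sum
\(f\) is a chain map and is the identity in degree~\(0\), such that
\(f^{\mathrm a}\sigma\in\Al(\sigma)\), \(f^{\mathrm s}\sigma\) is
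\(\sigma\)-small, and
\[
  \norm{f^{\mathrm a}\sigma}+\norm{f^{\mathrm s}\sigma}\le CR(\sigma)^C.
\]
\end{proposition}

\begin{proof}
In degrees \(0\) and~\(1\), take \(f^{\mathrm a}=1\) and \(f^{\mathrm s}=0\).
For a triangle, we may take
\[
  f^{\mathrm s}[x,y,z]=[x',y',z'],\qquad
  f^{\mathrm a}[x,y,z]=-\sum\bigl([x,x',y']+[x,y',y]\bigr),
\]
with the sum over the cyclic permutations of \((x,y,z)\).

Let \(\sigma\) have degree \(k+1\ge3\), and assume that the maps are defined in
lower degrees. Put \(z\defeq f^{\mathrm a}\partial\sigma\in\Al(\sigma)\) and
\(z_1\defeq f^{\mathrm s}\partial\sigma\). Then \(\partial z=-\partial z_1\). So
\(\partial z\) is both aligned and \(\sigma\)-small. Hence
\(w\defeq u_{k-1}\partial z\) is \(\sigma\)-small as well, with a larger
constant, and \(\norm w\le CR(\sigma)\norm z\). By~\eqref{eq:u},
\(z-w=\partial u_kz\) is a boundary in \(\Al(\sigma)\). We let
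\(f^{\mathrm a}\sigma\) be a filling of it as in Lemma~\ref{lem:union}.

The remaining part \(z_1+w\) of \(f\partial\sigma\) is a \(\sigma\)-small cycle.
It is carried by a bounded number of balls of radius \(CR(\sigma)\). Group these
balls into clusters, putting two balls in the same cluster whenever they meet.
Different clusters have disjoint unions, and each union has diameter at most
\(CR(\sigma)\). So \(z_1+w\) splits into one cycle for each cluster. We cone each
of them from a branch vertex in its cluster and let \(f^{\mathrm s}\sigma\) be
the sum of the cones.

In each degree, the conditions on the pair
\((f^{\mathrm a}\sigma,f^{\mathrm s}\sigma)\) are convex. By induction, they
depend only on the finite datum that consists of \(\sigma\) and the paths
\(\gamma(x,y)\) for \(x,y\in\sigma\). There are countably many such data, and
\(G\) acts on them with finite stabilizers. We make one choice in each orbit,
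average it over the stabilizer, taking orientations into account, and extend
by translation. This makes the maps measurable and equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:decomposition}]
The recursion
\(\kappa\sigma\defeq\cone_\sigma(\sigma-f\sigma-\kappa\partial\sigma)\) gives
\(1-f=\partial\kappa+\kappa\partial\) and
\(\norm{\kappa\sigma}\le CR(\sigma)^C\). Let
\[
  \psi\defeq\partial f^{\mathrm a}-f^{\mathrm a}\partial
  =f^{\mathrm s}\partial-\partial f^{\mathrm s}.
\]
The two expressions show that \(\psi\sigma\) is aligned and \(\sigma\)-small. On
\(\Al_n\) we have \(1=\partial h_n+s_n\). Since \(n\ge2\) and
\(s_n\partial=0\), we also have \(s_n=s_nu_{n-1}\partial\) by~\eqref{eq:u}.
Thus
\[
  f^{\mathrm a}=\partial h_nf^{\mathrm a}
  +s_nu_{n-1}(f^{\mathrm a}\partial+\psi)
\]
on \(\Ch_n(G)\), and therefore
\[
  1=\partial(\kappa+h_nf^{\mathrm a})
  +(\kappa+s_nu_{n-1}f^{\mathrm a})\partial
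  +(f^{\mathrm s}+s_nu_{n-1}\psi).
\]
The three maps in brackets are confined. On a given simplex, they take values in
a bounded subset of a fixed finite-dimensional space. Let \(K\), \(K'\)
and~\(\Phi\) be their expectations. These are equivariant because the law of the
edge lengths is \(G\)-invariant.

By Theorem~\ref{the:upper}, the first bracket maps \(\sigma\) to a chain of norm
at most \(CR(\sigma)^C\lambda_n(\diam\sigma)\). The third maps it to a chain of
norm at most \(CR(\sigma)^C\) whose simplices have diameter at most
\(CR(\sigma)\). Both estimates in the theorem now follow
from~\eqref{eq:moments}.
\end{proof}

\section{Weighted cohomology of hyperbolic groups}
\label{sec:cohomology}

We keep the hyperbolic group~\(G\), fix a weight~\(\omega\), and write
\(A\defeq\Sch_\omega(G)\). The doubling condition implies that \(\omega\) has
at most polynomial growth and that \(\omega(C(1+r))\le C'\omega(r)\).

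\subsection{Tempered cochains}

Let \(X\) be a left \(A\)-module. For each continuous seminorm~\(p\) on~\(X\)
there are a continuous seminorm~\(p'\) and \(m\in\N\) with
\begin{equation}
  \label{eq:module}
  p(gx)\le\omega(\abs g)^m\,p'(x)\qquad\text{for }g\in G,\ x\in X.
\end{equation}
A \emph{\(k\)-cochain} is a \(G\)-equivariant linear map
\(c\colon\Ch_k(G)\to X\), and its coboundary is \(c\partial\). These cochains
compute the ordinary cohomology \(H^k(G;X)\). Let \(\abs\sigma\) be the largest
word length of a vertex of~\(\sigma\).

\begin{definition}
A cochain~\(c\) is \emph{tempered} if for each continuous seminorm~\(p\) there
are \(C,m\) with \(p(c\sigma)\le C\omega(\abs\sigma)^m\) for all~\(\sigma\). It
is \emph{polynomial} if this holds with \(1+\abs\sigma\) in place of
\(\omega(\abs\sigma)\). The cohomology of the complex of tempered cochains is
denoted by \(H^*_\omega(G;X)\).
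\end{definition}

Tempered cochains are polynomial. If \(X\) is a Banach space on which \(G\) acts
isometrically, then \(c\) is tempered if and only if
\(\norm{c\sigma}\le C\omega(\diam\sigma)^m\) for some \(C,m\). The next two
lemmas are standard; see~\cite{Meyer} and~\cite{JOR}.

\begin{lemma}
\label{lem:Ext}
Both \(\dg A\) and \(\db A\) are equal to the supremum of the degrees~\(k\) in
which \(H^k_\omega(G;X)\ne0\) for some left \(A\)-module~\(X\).
\end{lemma}

\begin{proof}
Complete \(\Ch_k(G)\) in the norms
\(\sum_\sigma\abs{z(\sigma)}\omega(\abs\sigma)^m\). The result is the
alternating direct summand of the free module \(A^{\hot(k+1)}\) with the
diagonal action. The cone on the unit element is a continuous contraction of the
augmented complex. So we get a projective resolution of the trivial module, and
\(H^k_\omega(G;X)=\Ext^k_A(\C,X)\). Hence the supremum in question is at most
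\(\dg A\le\db A\).

Conversely, a bimodule~\(X\) becomes a left module \(X_{\mathrm{ad}}\) by
conjugation. Multiplying a Hochschild cochain \(\varphi(g_1,\dotsc,g_k)\) on the
right by \((g_1\dotsm g_k)^{-1}\) turns it into an inhomogeneous group cochain.
This operation and its inverse preserve continuity. Thus
\(H^k(A,X)\cong\Ext^k_A(\C,X_{\mathrm{ad}})\), which bounds \(\db A\) from above.
\end{proof}

\begin{lemma}
\label{lem:polynomial}
Let \(b\) be a cochain for which \(b\partial\) is polynomial. Then \(b\) differs
from a polynomial cochain by a coboundary.
\end{lemma}

\begin{proof}
For \(o\in G\), let \(p_j(x)\) be the point at distance \(\min\{j,d(o,x)\}\)
from~\(o\) on a chosen word geodesic to~\(x\). Hyperbolicity gives
\(d(p_j(x),p_{j'}(y))\le d(x,y)+C\) for \(\abs{j-j'}\le1\). Let \(z\) be a cycle
in the ball of radius~\(r\) around~\(o\) whose simplices have diameter at
most~\(\rho\). The sum of the prism homotopies between \(p_j\) and \(p_{j+1}\)
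fills~\(z\) inside this ball. The filling has norm at most \(Cr\norm z\), and its
simplices have diameter at most \(\rho+C\).

Define a chain map~\(\varphi\) as follows. It is the identity in degree~\(0\),
and \(\varphi\sigma\) is the above filling of \(\varphi\partial\sigma\) for a
vertex \(o\) of~\(\sigma\). As before, we average over stabilizers to make it
equivariant. Put
\(\chi\sigma\defeq\cone_\sigma(\sigma-\varphi\sigma-\chi\partial\sigma)\), so
that \(1-\varphi=\partial\chi+\chi\partial\). Both maps are confined, and the
norms of \(\varphi\sigma\) and \(\chi\sigma\) are polynomially bounded in
\(\diam\sigma\). In each degree, the image of~\(\varphi\) involves only finitely
many orbits of simplices. So \(b\varphi\) is polynomial by~\eqref{eq:module}.
Hence so is \(b\varphi+(b\partial)\chi=b-(b\chi)\partial\).
\end{proof}

\subsection{Comparison to ordinary cohomology}

\begin{proposition}
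\label{pro:obstruction}
Let \(G\) be non-elementary and \(n\ge1\). There are a dual Banach space~\(E\)
with an isometric action of~\(G\) and a bounded \((n+1)\)-cocycle~\(c\) with
values in~\(E\) such that \(c\) is a coboundary, but has no tempered primitive
unless \(n\ge n(\omega)\).
\end{proposition}

\begin{proof}
By the ping-pong argument, \(G\) contains a quasiconvex free subgroup~\(F\) of
rank~\(2\). A nearest point projection, chosen on coset representatives, is an
\(F\)-equivariant Lipschitz retraction \(\rho\colon G\to F\). Let \(V_k\) be the
bidual of the normed space \(\Ch_k(F)\), and let \(Z\) be the kernel of
\(\partial\colon V_n\to V_{n-1}\). This is a weak\(^*\) closed subspace. Since
\(F\) is free and \(n+1\ge2\), the cocycle \(\partial\colon\Ch_{n+1}(F)\to Z\)
has an \(F\)-equivariant primitive~\(b_F\).

Let \(E\) be the space of bounded, left \(F\)-equivariant maps \(G\to Z\), on
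which \(G\) acts by right translation. Put
\((c\sigma)(g)\defeq\partial\rho(g\sigma)\). This is a bounded cocycle. The
formula \(b_F\rho(g\sigma)\) defines a primitive of it. Indeed, this is bounded
in~\(g\) because the simplices \(\rho(g\sigma)\) lie in finitely many
\(F\)-orbits.

Assume that \(c\) has a tempered primitive~\(b\). For simplices in~\(F\), put
\(s\sigma\defeq\sigma-(b\sigma)(1)\). Then \(s\colon\Ch_n(F)\to V_n\) is
\(F\)-equivariant and
\[
  \partial s=\partial,\qquad s\partial=0,\qquad
  \norm{s\sigma}\le C\omega(\diam\sigma)^m.
\]
From here on we measure distances in the Cayley tree of~\(F\).

For \(z\in V_n\) and \(U\subseteq F\), let \(\norm z_U\) be the supremum of
\(\abs{z(\varphi)}\) over the functionals~\(\varphi\) on \(\Ch_n(F)\) of norm at
most~\(1\) that vanish on all simplices disjoint from~\(U\). This is subadditive
in~\(U\). Since a simplex has \(n+1\) vertices,
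\begin{equation}
  \label{eq:mass}
  \sum_i\norm z_{U_i}\le(n+1)\norm z\qquad\text{for disjoint sets }U_i.
\end{equation}
A map~\(q\) from \(F\) to a finite set~\(Y\) induces a contractive chain map
\(V\to\Ch(Y)\). If two such maps \(q,q'\) agree outside~\(U\), then
\(\norm{qz-q'z}\le2\norm z_U\).

Let \(M\) be large. Choose a uniformly random positive word of length \(2M^2\) in
the two generators of~\(F\). For \(j\in[0,M]\), let \(\iota(j)=x_j\) be its
prefix of length \(2Mj\). Define \(q\colon F\to[0,M]\) by projecting onto the
segment from \(x_0\) to~\(x_M\) and taking the index of the nearest~\(x_j\); in
case of a tie take the smaller index. Then \(q\iota\) is the identity. So
\(s'\defeq qs\iota\) is an \(n\)-filling of \(\Ch([0,M])\), and
\[
  \norm{s'\sigma}\le\norm{s\iota\sigma}\le W\defeq C\omega(2M^2)^m.
\]

Let \(\sigma\) have hull \([i,j]\). The maps \(q\) and \(r_\sigma q\) differ only
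where \(q>j\) or \(q<i\). If \(q(v)>j\), then the geodesic from \(x_j\) to~\(v\)
begins with the next \(M\) letters of the word. If \(q(v)<i\), then the geodesic
from \(x_i\) to~\(v\) begins by running backwards through the previous \(M\)
letters. Translate everything by \(x_i^{-1}\), and condition on the letters
between \(x_i\) and~\(x_j\). By equivariance, this fixes
\(x_i^{-1}s\iota\sigma\). Each of the two exceptional sets is now empty or
contained in a uniformly random member of a fixed family of \(2^M\) disjoint
sets. By~\eqref{eq:mass}, the filling \(\Ex s'\) has defect at most
\(4(n+1)2^{-M}W\).

Lemma~\ref{lem:defect} gives \(\Lambda_n(M)\le2W\) for all large~\(M\). By
Theorem~\ref{the:lower}, \(\lambda_n(M)\) is bounded by a constant times a power
of \(\omega(2M^2)\). If \(2M^2\le r\le2(M+1)^2\), then
\(\lambda_n(r)\le8\lambda_n(M)^2\) by~\eqref{eq:lambda}. Hence
\(\lambda_n\le C\omega^{m'}\) for some~\(m'\), that is, \(n\ge n(\omega)\).
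\end{proof}

\begin{theorem}
\label{the:comparison}
Let \(G\) be a non-elementary hyperbolic group, \(\omega\) a weight and
\(k\ge2\). The comparison map
\[
  H^k_\omega(G;X)\to H^k(G;X)
\]
is surjective for all \(\Sch_\omega(G)\)-modules~\(X\). It is injective for all
of them if and only if \(k>n(\omega)\). If \(k\le n(\omega)\), then injectivity
fails for a dual isometric Banach module.
\end{theorem}

For isometric Banach modules, the surjectivity is due to
Mineyev~\cite{Mineyev}.

\begin{proof}
Let \(n\ge2\), and let \(b\) be a polynomial \(n\)-cochain. We claim that
\(b\Phi\) is tempered. Write a simplex~\(\tau\) of \(\Phi\sigma\) as
\(g\tau_0\), where \(g\) is a vertex of~\(\tau\). Then
\(\abs g\le C(1+\abs\sigma)\) and \(\abs{\tau_0}\le\diam\tau\).
So~\eqref{eq:module} gives
\[
  p(b\tau)\le C\omega(\abs\sigma)^m(1+\diam\tau)^j
\]
for suitable \(m,j\). The claim follows from the last estimate in
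Theorem~\ref{the:decomposition}.

By Lemma~\ref{lem:polynomial}, every class in \(H^n(G;X)\) contains a polynomial
cocycle~\(b\). It also contains the tempered cocycle \(b\Phi=b-(bK')\partial\).
This proves surjectivity.

Next let \(k=n+1\) with \(n\ge n(\omega)\), and let \(c\) be a tempered
\(k\)-cocycle that is a coboundary. By Lemma~\ref{lem:polynomial}, it has a
polynomial primitive~\(b\). If \(n=1\), then \(n(\omega)=1\), and \(b\) is
already tempered. Let \(n\ge2\). The cochain \(cK\) is tempered because \(K\) is
confined and \(\lambda_n\le C\omega^m\). So
\[
  cK+b\Phi=b(\partial K+\Phi)=b-(bK')\partial
\]
is a tempered primitive of~\(c\). Finally, if \(2\le k\le n(\omega)\), we apply
Proposition~\ref{pro:obstruction} with \(n=k-1\).
\end{proof}

\subsection{Homological dimension}

Let \(d(G)\) be the largest~\(k\) such that \(H^k(G;E)\ne0\) for some Banach
space~\(E\) with an isometric action of~\(G\). It is at most the rational
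cohomological dimension \(\cd_\Q G\), which is finite. If \(G\) is infinite, then
\(d(G)\ge1\). Indeed, the bounded cocycle
\begin{equation}
  \label{eq:degree_one}
  \partial\colon\Ch_1(G)\to\Bigl\{a\in\ell^1(G)\Bigm|\sum a(g)=0\Bigr\}
\end{equation}
has no primitive, because \(\ell^1(G)\) has no non-zero invariant vector.

\begin{lemma}
\label{lem:vanishing}
If \(n\ge d(G)\), then \(H^{n+1}(G;X)=0\) for all left \(A\)-modules~\(X\).
\end{lemma}

\begin{proof}
Let \(\mathsf R\subseteq\Ch(G)\) be the chain complex of a contractible Rips
complex of~\(G\), see \cite[III.\(\Gamma\).3]{BH}. It has finitely many orbits
of simplices. It is a projective resolution of~\(\C\) over \(\C[G]\), so
restriction to~\(\mathsf R\) is an isomorphism on cohomology. Let
\(Z\defeq\partial\mathsf R_{n+1}\), and let \(\overline Z\) be its
\(\ell^1\)-completion. By assumption, the cocycle
\(\partial\colon\mathsf R_{n+1}\to\overline Z\) has a primitive
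\(b\colon\mathsf R_n\to\overline Z\). This means that \(b\) is the identity
on~\(Z\). We approximate \(b\) on orbit representatives and average over their
stabilizers. This gives an equivariant map \(b'\colon\mathsf R_n\to Z\) with
\(\norm{b-b'}\le1/2\). The operator \(t\defeq1-b'\) on~\(Z\) agrees with
\(b-b'\). So it has norm at most \(1/2\). It enlarges supports only by a bounded
distance.

Represent a class in \(H^{n+1}(G;X)\) by a polynomial cocycle~\(c\). There is a
unique equivariant map \(\bar c\colon Z\to X\) with \(\bar c\partial=c\), and
\(\bar c(z)=c(x*z)\) for any \(x\in G\). For \(z\in Z\) and a continuous
seminorm~\(p\), we get \(p(\bar c(t^jz))=O(j^m2^{-j})\) for some~\(m\). Hence
\[
  \sigma\mapsto\sum_{j=0}^\infty\bar c(t^jb'\sigma)
\]
is a well-defined cochain on~\(\mathsf R_n\). Its value on \(\partial\tau\) is the
telescoping sum \(\sum_j\bar c(t^j(1-t)\partial\tau)=c\tau\). So the class
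of~\(c\) vanishes.
\end{proof}

\begin{theorem}
\label{the:dimension}
Let \(G\) be a non-elementary hyperbolic group and \(\omega\) a weight. Then
\[
  \dg\Sch_\omega(G)=\db\Sch_\omega(G)=\max\{d(G),n(\omega)\}.
\]
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:Ext}. If \(k\) exceeds both \(d(G)\) and \(n(\omega)\),
then \(H^k_\omega(G;X)=0\) for all~\(X\) by Theorem~\ref{the:comparison} and
Lemma~\ref{lem:vanishing}. Conversely, \(H^k_\omega(G;X)\ne0\) for some~\(X\) in
each of the following cases: for \(k=1\) by~\eqref{eq:degree_one}; for
\(k=d(G)\ge2\) because the comparison map is surjective; and for
\(2\le k\le n(\omega)\) because it is not injective.
\end{proof}

\begin{example}
Let \(G\) be the fundamental group of a closed, negatively curved manifold of
dimension \(N\ge2\). The orientation character gives \(d(G)=N\). Since
\(n(\lambda_n)=n\), we get \(\db\Sch_{\lambda_n}(G)=\max\{N,n\}\). For a surface
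group and the weights \(r\), \(\log r\), \(\log\log r\), \(\log\log\log r\), the
dimensions are \(2\), \(2\), \(3\), \(4\). The logarithmic weight already gives
the ordinary cohomology in all degrees \(\ge3\), for every hyperbolic group.
\end{example}

\section{Algebras of power series in one variable}
\label{sec:series}

Our last application needs only Section~\ref{sec:fillings}. For a
weight~\(\omega\), let
\[
  \Sch_\omega(\N)\defeq\Bigl\{\sum_{k\ge0}a_kz^k\Bigm|
  \sum_{k\ge0}\abs{a_k}\,\omega(k)^m<\infty\text{ for all }m\in\N\Bigr\}.
\]
This is a commutative Fr\'echet algebra of continuous functions on the closed
unit disc, holomorphic inside, and it contains \(\C[z]\) as a dense subalgebra.
For \(\omega=\lambda_1\) it consists of the holomorphic functions that are smooth
up to the boundary. The polynomial ring has bidimension~\(1\), and one might
expect a similar bound for its completions. There is no such bound.

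\begin{theorem}
For every weight~\(\omega\), we have \(\db\Sch_\omega(\N)=n(\omega)\).
\end{theorem}

\begin{proof}
Write \(A=\Sch_\omega(\N)\), and let \(B_k=A\hot(A/\C)^{\hot k}\hot A\) be the
normalized bar resolution. For \(n\ge1\), we have \(\db A\le n\) if and only if
\(\partial\colon B_n\to\partial B_n\) has a continuous bimodule section.
Equivalently, there is a continuous bimodule map \(s\colon B_n\to B_n\) with
\(\partial s=\partial\) and \(s\partial=0\).

We identify a monomial \(z^{i_0}\otimes\dotsb\otimes z^{i_{k+1}}\) of total
degree~\(L\) with the simplex in \([0,L]\) whose vertices are the partial sums
\(i_0+\dotsb+i_j\) for \(0\le j\le k\). Then \(B_k\) becomes the completion of
\(\bigoplus_L\Ch_k([0,L])\) in the norms
\((w_L)\mapsto\sum_L\omega(L)^m\norm{w_L}\), and the differential becomes the
simplicial one. Right multiplication by~\(z\) is induced by the inclusion
\([0,L]\to[0,L+1]\), and left multiplication by the shift \(x\mapsto x+1\).

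Suppose that \(\lambda_n\le C\omega^m\). The filling \(s_n\) of
Theorem~\ref{the:upper} acts on each summand because it is local. It commutes
with inclusions and shifts, and it has norm at most \(C\omega(L)^m\) on the
\(L\)th summand. So it defines a map~\(s\) as above, and \(\db A\le n\).

Conversely, let \(s\) be such a map. Let \(s^L\) be its component from the
\(L\)th summand to itself. These components are \(n\)-fillings, and they commute
with inclusions and shifts. Every simplex arises by inclusions and shifts from
one whose hull is the whole ambient interval. Hence \(s^L\) is local. Continuity
of~\(s\) gives \(\Lambda_n(L)\le\norm{s^L}\le C\omega(L)^m\) for some \(C,m\).
Theorem~\ref{the:lower} now implies \(n\ge n(\omega)\).

It remains to exclude \(\db A=0\). The map \(a\mapsto a'(0)\) is a non-zero
continuous derivation into the symmetric bimodule~\(\C\) given by evaluation
at~\(0\). Therefore \(H^1(A,\C)\ne0\).
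\end{proof}

\end{document}
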